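\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\Prob}{\mathop{\mathbf{P}}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\poly}{poly}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}

\title{Reservoir Sampling for Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reservoir sampling draws a uniformly random $r$-subset of a stream while storing $r$ elements. We ask how much memory is needed when the subset must be a basis of a matroid of rank $r$, for instance a linearly independent set of vectors over a finite field.

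For spanning trees and determinantal measures, the probability that an element belongs to the sample can only fall as the stream continues, so elements that look unimportant can safely be subsampled. General matroids have no such monotonicity.

We determine the one-pass memory for general matroids up to logarithmic factors. On a stream of $n$ elements, storing $O(r^2\log r/\epsilon^2+r\log n)$ of them suffices to count the bases within a factor $1\pm\epsilon$. Storing $r^2\poly(\log(n/\delta))$ suffices to sample a basis within total variation distance $\delta$. Conversely, counting needs $\widetilde\Omega(r^2/\epsilon^2)$ bits and sampling needs $\widetilde\Omega(r^2)$ bits. Even for binary matroids, sampling needs $\Omega(r^{1.26})$ bits.

The algorithms rest on an inequality, valid in every matroid, that compares a uniformly random basis with the basis found by the greedy algorithm in random order.
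\end{abstract}

\section{Introduction}

\subsection{Background}

Let $M$ be a matroid of rank at most $r$ on $n$ elements with positive weights $w_e$. Write $w^B=\prod_{e\in B}w_e$, and define
\[
Z=\sum_{B\text{ a basis}}w^B,\qquad \mu(B)=w^B/Z .
\]
With unit weights, $Z$ is the number of bases and $\mu$ is uniform on them. Estimating $Z$ and sampling from $\mu$ are central problems in approximate counting. Anari, Liu, Oveis Gharan and Vinzant \cite{ALOV19} solved both in polynomial time for every matroid given by an independence oracle.

When $n$ is much larger than $r$, it is natural to work with a small random part of the ground set. Anari and Derezi\'nski \cite{AD20} showed that $\poly(r)$ elements at a time suffice, if they are drawn according to good overestimates of the \emph{marginals}
\[
p_e=\Prob_{B\sim\mu}[e\in B].
\]
This method is called domain sparsification; see also \cite{ADVY22}. Anari, Liu and Vuong \cite{ALV22} reduced the number of elements to $\widetilde O(r)$ for strongly Rayleigh measures, which include random spanning trees. For graphs there are also sparsifiers of subquadratic size that preserve $Z$ \cite{DPPR17}.

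\subsection{Sampling Bases from a Stream}

Now suppose that the elements arrive once, in an arbitrary fixed order. The algorithm knows $r$ and $n$. It may store elements and test any set of stored elements for independence, and an element that it discards is lost. For the uniform matroid with unit weights, this is the problem solved by reservoir sampling \cite{Vit85}.

The difficulty is that $p_e$ depends on elements that arrive after $e$. For spanning trees, $p_e$ is a leverage score, and its value in a prefix of the stream is an upper bound on its final value. This fact underlies streaming and online spectral sparsification \cite{KL13,CMP16} and the marginal estimation in \cite{ALV22}. It is a form of negative correlation, which already fails for binary matroids \cite{SW75}.

We know of no earlier one-pass algorithm that samples or counts the bases of a general matroid with $\poly(r,\log n)$ memory. Nor do we know of a lower bound that excludes memory nearly linear in $r$. We give such an algorithm and a lower bound that matches it up to logarithmic factors.

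\subsection{Our Results}

Our main result is that the memory needed in one pass is quadratic in the rank.

\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{l|l|l}
Task & Elements that suffice & Bits that are necessary\\ \hline
Counting within $1\pm\epsilon$ & $O(r^2\log r/\epsilon^2+r\log n)$ & $\Omega\big(r^2/(\epsilon^2\log^2(r/\epsilon))\big)$\\
Sampling within $\delta$ & $O\big(r^2\log r\log^2\frac1\delta+r\log\frac n\delta\log\frac1\delta\big)$ & $\Omega(r^2/\log^2r)$
\end{tabular}
\end{center}

The upper bounds (Theorems \ref{thm:count} and \ref{thm:sample}) hold for all matroids and all positive weights. The lower bounds (Theorem \ref{thm:lower}) hold with unit weights, even if the stream is a subset of a fixed matroid of polynomial size that the algorithm knows in advance. For binary matroids we prove that sampling needs $\Omega(r^{\log_34})$ bits, where $\log_34>1.26$.

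The algorithms never estimate $p_e$. They use a score $y_e$ that measures how long a randomized greedy algorithm takes to span $e$. These scores sum to the rank, decrease as elements arrive, and can be estimated from a few greedy bases. They are analogous to the inverse strengths used to sparsify cuts \cite{BK96} and matroid quotients \cite{Qua24}.

The scores are not overestimates, since $p_e$ can exceed $y_e$ by a factor of nearly $r$. We show that $p_e\le3ry_e$ always holds. Used alone in a second moment calculation, this bound gives memory of order $r^3$. The main step is to show that the ratio $p_e/y_e$ is only logarithmic on average:
\[
\sum_e p_e^2/y_e=O(r\log r).
\]

For the lower bounds, we construct a matroid of rank $r$ with $\widetilde\Omega(r^2)$ elements, any one of which can be given a constant marginal by a suitable continuation of the stream.

\section{Overview}
\label{sec:overview}

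Throughout, $r\ge2$. Loops are discarded on arrival. We write $p(A)=\sum_{e\in A}p_e$, and use the same notation for other vectors.

Give each element an independent exponential \emph{clock} $u_e$ of rate $w_e$, and let $X_s=\{f:u_f\le s\}$. The \emph{greedy basis} $G$ is obtained by scanning the elements in order of their clocks and keeping those not yet spanned. Define the \emph{spanning time} of $e$, its mean, and the \emph{greedy score} of $e$ by
\[
\theta_e=\min\{s:e\in\spn(X_s)\},\qquad \tau_e=\E\theta_e,\qquad y_e=w_e\tau_e .
\]
The set $G\cap X_s$ spans $X_s$ for every $s$. Hence $\theta_e=u_e$ if $e\in G$. If $e\notin G$, then $\theta_e$ is the largest clock among the elements of $G$ in the unique circuit of $G+e$. In either case, $\theta_e$ can be computed from $G$ and the clocks of its elements.

Our comparison between marginals and scores is the following.

\begin{theorem}
\label{thm:compare}
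Let $K=26\,r\ln(3r)$. In every weighted loopless matroid of rank at most $r$,
\[
p_e\le3r\,y_e\quad\text{for all }e,\qquad\text{and}\qquad\sum_e\frac{p_e^2}{y_e}\le K .
\]
\end{theorem}

It implies that oversampling the scores by a factor of about $K$ preserves $Z$.

\begin{theorem}
\label{thm:moments}
Let $k\ge2$ be an integer, let $\lambda\ge3kr$, and let $\min(1,\lambda y_e)\le q_e\le1$ for all $e$. Include each $e$ in a set $U$ independently with probability $q_e$, and put
\[
\widehat Z=\sum_{B\subseteq U,\ B\text{ a basis of }M}w^B/q^B .
\]
Then $\E\widehat Z=Z$ and $\E(\widehat Z/Z)^k\le\exp\big(k(k-1)K/\lambda\big)$.
\end{theorem}

The algorithm \textsc{Reservoir} in Figure \ref{fig:reservoir} collects such a set in one pass. It prunes stored elements as their scores fall, as in \cite{KL13}. It computes the scores with randomness separate from that used for the sample, as in the low-memory algorithm of \cite{CMP16}, so that the sampling decisions are conditionally independent.

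\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{6in}
$(U,q)=\textsc{Reservoir}(\lambda,\eta)$, where $\lambda\ge1$ and $\eta\in(0,1)$.
\begin{enumerate}
\item Set $m=\lceil\log_2(3n/\eta)\rceil$. Let $G_1,\dots,G_m$ and $U$ be empty.
\item When an element $e$ arrives:
\begin{enumerate}
\item For each $i\le m$, give $e$ a fresh clock of rate $w_e$ and add it to $G_i$. If this creates a circuit, remove the element of that circuit with the largest clock.
\item Draw $\xi_e$ uniformly from $[0,1]$ and add $e$ to $U$.
\item For each $f\in U$, let $\bar\theta_f$ be the average of its spanning times computed from $G_1,\dots,G_m$. Set $q_f=\min(1,16\lambda w_f\bar\theta_f)$, and remove $f$ from $U$ if $\xi_f>q_f$.
\item If $|U|>128\lambda r+m$, abort.
\end{enumerate}
\item Return $U$ and the values $q_f$ for $f\in U$.
\end{enumerate}
\end{minipage}}
\caption{The one-pass reservoir}
\label{fig:reservoir}
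\end{figure}

\begin{theorem}
\label{thm:count}
Let $\epsilon\in(0,1)$. Then $\textsc{Reservoir}(40K/\epsilon^2,1/10)$ stores $O(r^2\log r/\epsilon^2+r\log n)$ elements, and with probability at least $4/5$ its output satisfies $|\widehat Z-Z|\le\epsilon Z$.
\end{theorem}

The final rank is $|G_1|$, so $\widehat Z$ can be evaluated from the stored elements by enumeration. It can also be approximated in polynomial time by \cite{ALOV19}. We describe the algorithm with real numbers. For unit weights, $O(\log(n\lambda/\eta))$ bits per number suffice, because the clocks and the $q_f$ may be rounded up to a fine grid: the analysis uses only a lower bound on each $q_f$ and an upper bound on their sum.

At the cost of a logarithm, the decisions about $U$ can be made irrevocable, as in the online model of \cite{CMP16}.

\begin{corollary}
\label{cor:online}
Suppose that the weights are all $1$. Apply step 2(c) only to the arriving element, and omit step 2(d). Then the accuracy guarantee of Theorem \ref{thm:count} still holds, and $\E|U|=O(r^2\log r\log n/\epsilon^2)$.
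\end{corollary}

Section \ref{sec:analysis} proves these statements. Section \ref{sec:sampling} turns the reservoir into a sampler, and Section \ref{sec:lower} proves the lower bounds.

\section{Analysis of the Reservoir}
\label{sec:analysis}

We first record three properties of spanning times.

\begin{lemma}
\label{lem:clocks}
\leavevmode
\begin{enumerate}
\item The sum $\sum_ew_e\theta_e$ is distributed as a sum of $\rank(M)$ independent exponentials of mean $1$. In particular, $\sum_ey_e=\rank(M)$.
\item For every nonloop $e$ and every $s>0$, $\Prob[\theta_e\le s]\le s/\tau_e$.
\item With the clocks fixed, $\theta_e$ does not increase when elements are added or other elements are contracted.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W_i$ be the total weight outside the span of the first $i$ greedy elements. When the $i$-th is chosen, no clock outside this span has rung. Given the past, the wait $\Delta_i$ for the next greedy element is therefore exponential of rate $W_i$. The integral over time of the total unspanned weight equals both $\sum_ew_e\theta_e$ and $\sum_{0\le i<\rank(M)}W_i\Delta_i$. This proves part 1.

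For part 2, view each clock as the first arrival of a Poisson process. The sets of elements with an arrival in $(0,s],(s,2s],\dots$ are independent, and each spans $e$ with probability $\Prob[\theta_e\le s]$. Hence $\tau_e\le s/\Prob[\theta_e\le s]$.

For part 3, an element spanned by $X_s$ is still spanned at time $s$ after either operation.
\end{proof}

Next we show that a matroid has many bases if the elements of one basis are spanned quickly. We need the bijective exchange property.

\begin{lemma}[Brualdi \cite{Bru69}]
\label{lem:brualdi}
For any two bases $S$ and $B$ there is a bijection $\pi:S\to B$, equal to the identity on $S\cap B$, such that $B-\pi(e)+e$ is a basis for every $e\in S$.
\end{lemma}

\begin{lemma}
\label{lem:volume}
For every basis $S$,
\[
Z\ge\prod_{e\in S}\frac1{3\tau_e}.
\]
\end{lemma}

\begin{proof}
For each basis $B$, fix a bijection $\pi_B:S\to B$ as in Lemma \ref{lem:brualdi}. Define a random vector $v\in\mathbb R_+^S$ by $v_e=u_{\pi_G(e)}$, where $G$ is the greedy basis. If $e\in G$, then $v_e=\theta_e$. Otherwise $\pi_G(e)$ lies in the circuit of $G+e$, so $v_e\le\theta_e$. Jensen's inequality gives
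\[
\E\exp\Big(-\sum_{e\in S}v_e/\tau_e\Big)\ge\exp(-|S|)\ge3^{-|S|}.
\]
For an upper bound, replace the term for $G$ by a sum over all bases. The clocks are independent and $u_f$ has density at most $w_f$, so
\[
\E\exp\Big(-\sum_{e\in S}v_e/\tau_e\Big)
\le\sum_B\prod_{e\in S}\E\exp(-u_{\pi_B(e)}/\tau_e)
\le\sum_B\prod_{e\in S}w_{\pi_B(e)}\tau_e
=Z\prod_{e\in S}\tau_e. \qedhere
\]
\end{proof}

Applied to contractions, this bounds every inclusion probability of $\mu$.

\begin{lemma}
\label{lem:inclusion}
For every set $S$ of $j$ elements,
\[
\Prob_{B\sim\mu}[S\subseteq B]\le\binom rj\prod_{e\in S}3y_e .
\]
\end{lemma}

\begin{proof}
We may assume that $S$ is independent. Let $\rho=\rank(M)$. Counting each basis together with a subset of size $\rho-j$ gives
\[
\binom\rho jZ=\sum_{I\text{ independent},\ |I|=\rho-j}w^I\,Z(M/I).
\]
Keep only the sets $I$ for which $S$ is a basis of $M/I$. Their weights $w^I$ sum to $Z\Prob[S\subseteq B]/w^S$. For each of them, Lemma \ref{lem:volume} and part 3 of Lemma \ref{lem:clocks} give $Z(M/I)\ge\prod_{e\in S}(3\tau_e)^{-1}$. Rearranging and using $\rho\le r$ proves the lemma.
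\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compare}]
The first claim is the case $j=1$ of Lemma \ref{lem:inclusion}. For any set $A$, the same lemma gives
\[
\E_{B\sim\mu}2^{|B\cap A|}=\sum_{S\subseteq A}\Prob[S\subseteq B]
\le\sum_{j\ge0}\frac{r^j}{j!}\cdot\frac{(3y(A))^j}{j!}
\le\exp\big(2\sqrt{3r\,y(A)}\big).
\]
The last step uses $\sum_jx^j/(j!)^2\le(\sum_jx^{j/2}/j!)^2$. By Jensen's inequality the left side is at least $2^{p(A)}$. Since $12/(\ln2)^2<25$, we obtain
\[
p(A)^2\le25\,r\,y(A).
\]
Apply this to $A_t=\{e:p_e\ge ty_e\}$. As $y(A_t)\le p(A_t)/t$, we get $p(A_t)\le25r/t$. We also have $p(A_t)\le r$, and $A_t$ is empty for $t>3r$. Therefore
\[
\sum_e\frac{p_e^2}{y_e}=\int_0^{3r}p(A_t)\,dt\le r+25r\ln(3r)\le K. \qedhere
\]
\end{proof}

To bound the moments of $\widehat Z$ we use log-concavity.

\begin{theorem}[Anari, Oveis Gharan and Vinzant \cite{AOV18}]
\label{thm:logconcave}
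For every matroid, the polynomial $\sum_Bz^B$, summed over the bases, is log-concave on the positive orthant.
\end{theorem}

Rescaling the variables preserves log-concavity, and a concave function lies below its tangent plane at the all-ones vector. Hence, for every positive vector $z$,
\begin{equation}
\label{eq:tangent}
\E_{B\sim\mu}z^B\le\exp\Big(\sum_ep_e(z_e-1)\Big).
\end{equation}
Tangent bounds of this kind are also the tool behind \cite{AD20,ADVY22}.

\begin{proof}[Proof of Theorem \ref{thm:moments}]
A basis $B$ lies in $U$ with probability $q^B$, so $\E\widehat Z=Z$. Put $a_e=p_e(1/q_e-1)$. Then $a_e\le p_e/(\lambda y_e)$, and Theorem \ref{thm:compare} gives
\[
ka_e\le1,\qquad\sum_ep_ea_e\le K/\lambda .
\]
Let $B_1,\dots,B_k$ be independent samples from $\mu$. Let $D_i=B_1\cup\dots\cup B_i$ and $R_i=1/q^{B_i\cap D_{i-1}}$, with $D_0=\emptyset$. Expanding the $k$-th power gives
\[
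\E(\widehat Z/Z)^k=\E\frac{q^{D_k}}{q^{B_1}\cdots q^{B_k}}=\E[R_1\cdots R_k].
\]
We integrate out the bases one at a time. Define
\[
T_i=\E\big[R_1\cdots R_i\exp\big((k-i)\,a(D_i)\big)\big],
\]
so that $T_0=1$ and $T_k$ is the moment we want. Fix $B_1,\dots,B_{i-1}$. Set $z_e=1/q_e$ for $e\in D_{i-1}$ and $z_e=\exp((k-i)a_e)$ otherwise. Then
\[
R_i\exp\big((k-i)a(D_i)\big)=z^{B_i}\exp\big((k-i)a(D_{i-1})\big).
\]
By \eqref{eq:tangent} and the bound $\exp(x)-1\le2x$ on $[0,1]$,
\[
\E_{B_i}z^{B_i}\le\exp\big(a(D_{i-1})+2(k-i)K/\lambda\big).
\]
Thus $T_i\le T_{i-1}\exp(2(k-i)K/\lambda)$. Multiplying over $i=1,\dots,k$ completes the proof.
\end{proof}

It remains to check that the algorithm produces a sample to which Theorem \ref{thm:moments} applies.

\begin{lemma}
\label{lem:reservoir}
Run $\textsc{Reservoir}(\lambda,\eta)$ without step 2(d). Conditioned on all the clocks, the final set $U$ contains each $e$ independently with probability $q_e=\min(1,16\lambda w_e\bar\theta_e)$, where $\bar\theta_e$ refers to the whole stream. With probability at least $1-\eta$, we have $q_e\ge\min(1,\lambda y_e)$ for all $e$ and the condition of step 2(d) never holds.
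\end{lemma}

\begin{proof}
Step 2(a) is the usual update of a minimum-weight basis, so each $G_i$ is the greedy basis of the current prefix for its clocks. By Lemma \ref{lem:clocks}, each $\bar\theta_e$ is nonincreasing in time. Hence $e$ survives exactly when $\xi_e$ is at most the final $q_e$. This proves the first claim.

By part 2 of Lemma \ref{lem:clocks}, $\theta_e/\tau_e$ stochastically dominates a uniform variable on $[0,1]$, so $\E\sqrt{\tau_e/\theta_e}\le2$. Let $\theta_e^{(i)}$ be the final spanning time in run $i$. The arithmetic--geometric mean inequality and Markov's inequality give
\[
\Prob[\bar\theta_e<\tau_e/16]\le\Prob\Big[\prod_{i=1}^m\sqrt{\tau_e/\theta_e^{(i)}}>4^m\Big]\le2^{-m}.
\]

Now fix a prefix. By part 1 of Lemma \ref{lem:clocks}, $Y=m\sum_ew_e\bar\theta_e$ is a sum of at most $mr$ independent exponentials of mean $1$. So $\E\exp(Y/2)\le2^{mr}$, and $\Prob[Y>4mr]\le2^{-m}$. Given clocks with $Y\le4mr$, the size $|U|$ is a sum of independent indicators with mean at most $64\lambda r$. Then $\E2^{|U|}\le2^{128\lambda r}$, so $|U|>128\lambda r+m$ with probability at most $2^{-m}$.

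A union bound over elements and prefixes bounds the total failure probability by $3n2^{-m}\le\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
The algorithm stores $O(\lambda r+mr)$ elements. For any clocks that give $q_e\ge\min(1,\lambda y_e)$ for all $e$, Theorem \ref{thm:moments} with $k=2$ bounds the variance of $\widehat Z/Z$ by $\exp(\epsilon^2/20)-1\le\epsilon^2/10$. Combine Chebyshev's inequality with Lemma \ref{lem:reservoir}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:online}]
The value of $q_e$ on arrival is at least its final value, so the accuracy proof is unchanged.

For the size, consider one set of clocks. Let $\theta'_e\in(0,\infty]$ be the time at which $e$ is spanned by the elements that precede it in the stream. This is independent of $u_e$, and the spanning time of $e$ on arrival is $\min(u_e,\theta'_e)$. Building up $X_s$ in stream order shows that $\rank(X_s)$ is the number of elements with $u_e\le s<\theta'_e$. Taking expectations gives $(1-\exp(-s))\sum_e\Prob[\theta'_e>s]\le r$. Hence
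\[
\sum_e\E\min(u_e,\theta'_e)\le\int_0^\infty\min\Big(n,\frac r{\exp(s)-1}\Big)\,ds=O(r\log n).
\]
Finally, $\E|U|$ is at most $16\lambda$ times this sum.
\end{proof}

\section{High-Accuracy Sampling}
\label{sec:sampling}

To sample, we draw a basis from a reservoir using the weights $w_e/q_e$. This would be exact if the reservoir were first reweighted in proportion to $\widehat Z$. The algorithm in Figure \ref{fig:sample} performs that reweighting by rejection, and the higher moments of $\widehat Z$ control its error.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{6in}
$B=\textsc{Sample-Basis}(\delta)$, where $\delta\in(0,1/2)$.
\begin{enumerate}
\item Set $k=\lceil\log_2(16/\delta)\rceil$, $\lambda=40kK$ and $J=\lceil24\ln(4/\delta)\rceil$.
\item In one pass, run $2J$ independent copies of $\textsc{Reservoir}(\lambda,\delta/(8J))$.
\item Let $C$ be $8$ times a median of the values $\widehat Z$ of the first $J$ copies.
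\item Accept each of the other $J$ copies with probability $\min(1,\widehat Z/C)$.
\item From the first accepted copy, return a basis $B\subseteq U$ with probability $w^B/(q^B\widehat Z)$.
\end{enumerate}
Report failure if a copy aborts, if $C=0$, or if no copy is accepted.
\end{minipage}}
\caption{The one-pass sampler}
\label{fig:sample}
\end{figure}

\begin{theorem}
\label{thm:sample}
The output of $\textsc{Sample-Basis}(\delta)$ is within total variation distance $\delta$ of $\mu$. The algorithm stores $O\big(r^2\log r\log^2(1/\delta)+r\log(n/\delta)\log(1/\delta)\big)$ elements.
\end{theorem}

\begin{proof}
There are $2J$ copies, each storing $O(\lambda r+r\log(n/\delta))$ elements. By Lemma \ref{lem:reservoir}, at a cost of $\delta/4$ in total variation we may ignore step 2(d) and fix clocks for which $q_e\ge\min(1,\lambda y_e)$ in every copy.

Theorem \ref{thm:moments} shows that $X=\widehat Z/Z$ has variance at most $1/30$ in each copy. So $\Prob[|X-1|>1/2]<1/7$. By Hoeffding's inequality, $4Z\le C\le12Z$ except with probability $\delta/4$. Fix such a $C$. The same theorem gives
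\[
\E[X\mathbf 1_{X>4}]\le4^{1-k}\,\E X^k\le4^{1-k}\exp(k/40)\le4\cdot2^{-k}\le\delta/4.
\]

Consider one of the last $J$ copies. The probability that it is accepted and would return $B$ is
\[
\E\bigg[\frac{\mathbf 1_{B\subseteq U}\,w^B/q^B}{\max(C,\widehat Z)}\bigg]\le\frac{w^B}C=\frac ZC\,\mu(B).
\]
The probability that it is accepted is
\[
\frac{\E\min(\widehat Z,C)}C\ge\frac ZC\Big(1-\frac\delta4\Big)\ge\frac1{24}.
\]
Conditioned on acceptance, its output law is therefore pointwise at most $\mu/(1-\delta/4)$, and so is within distance $\delta/4$ of $\mu$. The copies are independent, so the output of the first accepted copy is a mixture of such laws. No copy is accepted with probability at most $(23/24)^J\le\delta/4$. The four errors sum to $\delta$.
\end{proof}

\section{Matching Lower Bounds}
\label{sec:lower}

In this section a matroid $M$ is fixed and known to the algorithm, which may use unlimited time. The stream lists a subset of the ground set, with unit weights. The task is to sample or count the bases of the restriction of $M$ to that subset.

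\begin{theorem}
\label{thm:lower}
Let $r$ be sufficiently large.
\begin{enumerate}
\item There is a matroid of rank at most $r$ on $\poly(r)$ elements for which one-pass sampling within total variation distance $1/10$ needs $\Omega(r^2/\log^2r)$ bits.
\item There is a binary matroid of rank at most $r$ on $\poly(r)$ elements for which the same task needs $\Omega(r^{\log_34})$ bits.
\item Let $\epsilon$ be below a small absolute constant, and let $r\ge70\ln(r/\epsilon)$. There is a matroid of rank at most $r$ on $\poly(r/\epsilon)$ elements for which one-pass counting within a factor $1\pm\epsilon$, with success probability $2/3$, needs $\Omega\big(r^2/(\epsilon^2\log^2(r/\epsilon))\big)$ bits.
\end{enumerate}
\end{theorem}

The end of a stream can simulate the contraction of a set by supplying many parallel copies of its elements. We therefore build one matroid of small rank that has many prescribed contractions. The construction adapts the truncated uncrossing argument of Balcan and Harvey \cite{BH11}. The random set system resembles the locally correctable spanoids of \cite{DGGW19}, although here the closure operator must come from a matroid.

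Let $P$ be a set of \emph{points}. Let $\cL$ be an indexed family of subsets of $P$, called \emph{lines}, divided into groups $\cL_j$ of $t$ lines each. For a subfamily $\cJ$, write $V(\cJ)$ for the union of its lines, and put $O_j=P\setminus V(\cL_j)$. In the \emph{transversal matroid} of $\cL_j$, a set of points is independent if its members can be assigned to distinct lines of $\cL_j$ that contain them.

\begin{lemma}
\label{lem:matroid}
Let $s\ge t$ be an integer, and suppose that:
\begin{enumerate}
\item[(a)] any $s$ lines together cover all but at most $s$ points;
\item[(b)] for each $j$, we have $|O_j|\ge3s$, and any $h\le s$ lines outside $\cL_j$ together cover at least $h$ points of $O_j$.
\end{enumerate}
Then there is a matroid $M$ on $P$, of rank at most $3s$, such that $M/O_j$ is the transversal matroid of $\cL_j$ for every $j$.
\end{lemma}

\begin{proof}
Define
\[
g_\cJ(X)=3s-|\cJ|+|X\cap V(\cJ)|,\qquad
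\rho(X)=\min\Big(|X|,\ \min_{|\cJ|\le s}g_\cJ(X)\Big).
\]
The function $\rho$ is integral and monotone, and $0\le\rho(X)\le\min(|X|,3s)$. If $s<|\cJ|\le2s$, then (a) gives $|X|\le s+|X\cap V(\cJ)|\le g_\cJ(X)$. Hence
\begin{equation}
\label{eq:double}
\rho(X)\le g_\cJ(X)\quad\text{whenever }|\cJ|\le2s .
\end{equation}

We check submodularity for sets $X$ and $Y$. Adding a point raises $\rho$ by at most one. So if $\rho(Y)=|Y|$, then
\[
\rho(X\cup Y)+\rho(X\cap Y)\le\rho(X)+|Y\setminus X|+|X\cap Y|=\rho(X)+\rho(Y).
\]
The case $\rho(X)=|X|$ is symmetric. Otherwise $\rho(X)=g_\cJ(X)$ and $\rho(Y)=g_\cK(Y)$ with $|\cJ|,|\cK|\le s$. Comparing the contributions of each point gives
\[
|(X\cup Y)\cap V(\cJ\cap\cK)|+|X\cap Y\cap V(\cJ\cup\cK)|\le|X\cap V(\cJ)|+|Y\cap V(\cK)|.
\]
Thus $g_{\cJ\cap\cK}(X\cup Y)+g_{\cJ\cup\cK}(X\cap Y)\le\rho(X)+\rho(Y)$, and \eqref{eq:double} completes the check. So $\rho$ is the rank function of a matroid.

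Now let $Y\subseteq V(\cL_j)$. By (b), deleting from $\cJ$ all its lines outside $\cL_j$ does not increase $g_\cJ(O_j\cup Y)$ when $|\cJ|\le s$. Also $|O_j\cup Y|\ge3s$. Therefore
\[
\rho(O_j\cup Y)=3s-t+\min_{\cJ\subseteq\cL_j}\big(t-|\cJ|+|Y\cap V(\cJ)|\big).
\]
By K\H{o}nig's theorem, the minimum is the rank of $Y$ in the transversal matroid. It vanishes for $Y=\emptyset$, so it is also the rank of $Y$ in $M/O_j$.
\end{proof}

We choose the lines at random. Let $P=\{1,\dots,N\}$, let $1\le t\le\sqrt N$, and take $10N$ groups. For each group $j$ and point $f$, independently choose a uniform \emph{class} in $\{1,\dots,t\}$ and toss a fair coin. The line $L_{j,i}$ consists of the points that have class $i$ and heads in group $j$.

\begin{lemma}
\label{lem:random}
Let $s=\lceil10t\ln N\rceil$. With probability $1-o(1)$ as $N\to\infty$, every line has between $2$ and $N/t$ points and conditions (a) and (b) hold. On the same event, (a) and (b) still hold if, for every $e\in P$, the point $e$ is added to all the lines of group $e$.
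\end{lemma}

\begin{proof}
For large $N$ there are at most $N^2$ groups and $N^3$ lines, and $N\ge300s\ln N$. The line sizes are binomial with mean $N/(2t)\ge\sqrt N/2$, so Chernoff bounds give the claim about sizes.

A fixed set of $s$ points avoids $s$ fixed lines with probability at most $\exp(-s^2/(2t))\le N^{-5s}$. There are at most $N^{4s}$ choices of points and lines, which proves (a).

Fix $j$ and $h$ lines outside $\cL_j$, where $1\le h\le s$. Each point independently lies in $O_j$ and on one of these lines with probability at least
\[
\tfrac12\big(1-\exp(-h/(2t))\big)\ge h/(6s).
\]
The expected number of such points is at least $50h\ln N$. With probability at least $1-N^{-6h}$ there are at least $25h\ln N\ge3h+1$ of them. There are at most $N^{5h}$ choices of the group and the lines, so with probability $1-o(1)$ this holds for all choices and all $h$. It gives (b), where the bound on $|O_j|$ comes from $h=s$.

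Adding points to lines preserves (a). The stated modification removes at most one point from each $O_j$, so it also preserves (b).
\end{proof}

The next lemma makes the simulation of a contraction precise.

\begin{lemma}
\label{lem:heavy}
Let $O$ be a set of elements in a matroid of rank at most $r$. Consider a stream with at least $H$ parallel copies of each element of $O$, called heavy, and at most $\Lambda$ other elements, called light. Call a basis of the stream tight if its heavy elements span $O$. Then all but a fraction $r\Lambda/H$ of the bases are tight. The tight bases are exactly the unions of a basis of the heavy elements with a basis of the light elements in the contraction by $O$.
\end{lemma}

\begin{proof}
If $B$ is not tight, some $o\in O$ is outside the span of its heavy part. Each copy of $o$ then forms a circuit with $B$ that contains a light element, and exchanging the two gives a basis. This produces at least $H$ bases from $B$, and any basis is produced in at most $r\Lambda$ ways. The last statement is the definition of contraction.
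\end{proof}

In each proof below, the fixed matroid contains polynomially many parallel copies of every element, enough for all the streams used.

\begin{proof}[Proof of Theorem \ref{thm:lower}, part 1]
Let $t=\lfloor r/(70\ln r)\rfloor$ and $N=t^2$, so that $3s\le r$. Take the modified lines of Lemma \ref{lem:random} and the matroid of Lemma \ref{lem:matroid}. The lines of group $e$ all contain $e$ and are otherwise disjoint. Each has between $1$ and $t$ points other than $e$.

We reduce from \textsc{Index}. Alice has a set $x\subseteq P$, Bob has a point $e$, and Bob must decide from one message whether $e\in x$. This needs $\Omega(N)$ bits \cite{KNR99}.

Alice streams one copy of each point of $x$ and sends the memory state. Bob streams $H=20rN$ new copies of each point of $O_e$, and one new copy of every remaining point except $e$. By Lemma \ref{lem:heavy}, a uniform basis is tight with probability at least $9/10$.

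Let $W_i\in[1,2t]$ be the number of streamed copies of points of $L_{e,i}\setminus\{e\}$. Suppose that $e\in x$. The light part of a tight basis either takes one of these copies for every $i$, or takes $e$ and one copy for all but one $i$. So a uniform tight basis contains $e$ with probability
\[
\frac c{1+c}\ge\frac13,\qquad\text{where }c=\sum_{i=1}^t\frac1{W_i}\ge\frac12 .
\]
The algorithm's output therefore contains Alice's copy of $e$ with probability at least $3/10-1/10=1/5$. If $e\notin x$, this probability is at most $1/10$. A constant number of independent runs solves \textsc{Index}, so the memory is $\Omega(N)=\Omega(r^2/\log^2r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}, part 2]
Let $P$ be the set of points of the projective plane over the field with $q=2^b$ elements. Represent each point by its incidence vector over $\mathbb F_2$, with one coordinate for each line. These vectors span a space $V$ of dimension $3^b+1$ \cite{Smi69}. Take the largest $b$ with $3^b+1\le r$.

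For a point $e$, project $V$ onto the coordinates of the $q+1$ lines through $e$. The point $e$ maps to the all-ones vector. The $q$ other points of each such line map to the unit vector of that line. Add to the matroid a basis $O_e$ of the kernel of this projection.

After contracting $O_e$, the points have exactly the bases described in part 1, with $q+1$ lines and $W_i\le2q$. So $c\ge1/2$ again, and the same reduction gives a bound of $\Omega(q^2)=\Omega(r^{\log_34})$.
\end{proof}

For counting we recover all of Alice's set from many approximate answers, in the manner of the reconstruction arguments of Dinur and Nissim \cite{DN03}.

\begin{proof}[Proof of Theorem \ref{thm:lower}, part 3]
Let
\[
t=\Big\lfloor\frac r{70\ln(r/\epsilon)}\Big\rfloor,\qquad N=\Big\lfloor\frac{t^2}{10^6\epsilon^2}\Big\rfloor,\qquad\kappa=\lceil N/t\rceil .
\]
For small $\epsilon$, the number $N$ is large, $t\le\sqrt N$ and $3s\le r$. Use the unmodified random lines, so that the lines in each group are disjoint. For $x\subseteq P$, put
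\[
F_j(x)=\sum_{i=1}^t\ln\big(\kappa+|x\cap L_{j,i}|\big).
\]
Fix a family $\mathcal X$ of $2^{\Omega(N)}$ subsets of $P$ whose pairwise symmetric differences have size at least $N/4$. Say that group $j$ \emph{separates} $x$ and $x'$ if $|F_j(x)-F_j(x')|>4\epsilon$.

We claim that a group separates two given members of $\mathcal X$ with probability at least $0.8$. By symmetry, assume that $D=x\setminus x'$ has at least $N/8$ points. With probability at least $0.99$, every class has at most $2N/t$ points. Fix such classes, and fix the coins outside $D$. Turning a coin in $D$ from tails to heads leaves $F_j(x')$ unchanged and raises $F_j(x)$ by at least $1/(4\kappa)$.

We now use the antichain argument of Erd\H{o}s \cite{Erd45}. Among the sets of heads in $D$ that fail to separate, every chain has at most $32\epsilon\kappa+1$ members. So these sets can be divided into at most that many antichains. By Sperner's theorem each antichain has probability at most $|D|^{-1/2}$. The conditional failure probability is thus at most
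\[
(64\epsilon N/t+1)\sqrt{8/N}\le0.19,
\]
which proves the claim.

The $10N$ groups are independent. By Hoeffding's inequality, a given pair is separated by fewer than $30\%$ of them with probability at most $\exp(-5N)$. There are at most $4^N$ pairs. So we can fix lines that satisfy Lemma \ref{lem:random} and for which every pair in $\mathcal X$ is separated by at least $30\%$ of the groups. Take the matroid of Lemma \ref{lem:matroid}.

Alice streams one copy of each point of a set $x\in\mathcal X$. For a group $j$, Bob continues with $H=\lceil12rN/\epsilon\rceil$ new copies of each point of $O_j$, and $\kappa$ new copies of one point from each line of $\cL_j$. Let $Z_j(x)$ be the resulting number of bases.

There are at most $3N$ light elements, so all but a fraction $\epsilon/4$ of the bases are tight. The light elements have exactly $\exp(F_j(x))$ bases in the contraction. Alice's copies change the number of bases of the heavy elements by a factor between $1$ and $(1+1/H)^r$. Hence, for a number $c_j$ that does not depend on $x$,
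\[
0\le\ln Z_j(x)-F_j(x)-c_j\le\epsilon .
\]
If $j$ separates $x$ and $x'$, then $|\ln Z_j(x)-\ln Z_j(x')|>3\epsilon$. In that case no number is within a factor $1\pm\epsilon$ of both counts.

Alice sends the states of a constant number of independent runs, enough that the median estimate for any one continuation is accurate with probability $0.99$. Bob computes this estimate for every $j$. By Markov's inequality, with probability at least $0.9$, at least $90\%$ of his estimates are accurate for $x$. No other $x'\in\mathcal X$ can then have this property, since $x$ and $x'$ would be separated by at most $20\%$ of the groups. So Bob recovers $x$ with probability at least $0.9$. By Fano's inequality the message has $\Omega(N)$ bits, which is the claimed bound.
\end{proof}

\section{Future Work}

Our bounds for general matroids differ by logarithmic factors. One of these would disappear if the second bound in Theorem \ref{thm:compare} could be improved to $O(r)$, and we know of no matroid that rules this out.

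For linear matroids we have not determined the exponent. For sampling over $\mathbb F_2$ it lies between $\log_34$ and $2$. The lower bound uses a code of small redundancy in which every coordinate has many disjoint short repair groups, and better codes of this kind would raise it.

\end{document}
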